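\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\begin{document}
\title{Flat space limit of the boundary spectrum\\ for $\phi^4$ fields on AdS$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the lowest boundary scaling dimension of the $\phi^4$ model on AdS$_2$ of radius $R$ equals $mR+O(\sqrt R\log R)$, where $m$ is the mass gap of the model in Minkowski space. The result is non-perturbative and holds throughout the symmetric massive phase. We also show that every point of the flat mass spectrum is a limit of scaling dimensions divided by $R$, and that the even sector has no other limit points.
\end{abstract}

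\section{Introduction}
This paper is concerned with the flat space limit of quantum field theory on anti-de Sitter (AdS) space. The proposal to recover physics in Minkowski space from the boundary of an AdS space of large radius $R$ goes back to Polchinski \cite{Po} and Susskind \cite{Su}. For massive fields on a fixed background it was developed by Paulos, Penedones, Toledo, van Rees and Vieira \cite{PPTRV}. Its first assertion is about the spectrum. The states on AdS fall into lowest weight representations of the isometry group, the weights $\Delta$ are the scaling dimensions of the boundary theory, and the masses of the flat theory should be
\begin{equation}\label{conj}
M=\lim_{R\to\infty}\Delta(R)/R .
\end{equation}
This relation is a premise of the formulas for scattering amplitudes in \cite{KPRZ,PPTRV} and of the derivation of their analyticity in \cite{RZ}. It is also needed if flat space is to be reached by the evolution equations in $R$ of \cite{LMPQZ}. Interacting models on AdS have been studied in perturbation theory and at large $N$ \cite{CPK}, and the spectrum of $\phi^4$ on AdS$_2$ has been computed numerically \cite{Bh,HMPV}. We know of no earlier proof of (\ref{conj}) for an interacting field of this kind, even at weak coupling.

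The difficulty is an exchange of limits. Scaling dimensions describe correlations at distances much larger than $R$, whereas the geometry looks flat only at distances much smaller than $R$. Convergence of correlation functions at fixed points cannot rule out a light state whose coupling to the field tends to zero with the curvature.

We treat the two-dimensional model with Euclidean action
$$
\int\Big(\frac12|\nabla\phi|^2+\frac a2\wick{\phi^2}+\lambda\wick{\phi^4}\Big)dv,\qquad \lambda>0,\ a\in\mathbb{R}.
$$
Our only assumption is that the flat two-point function decays exponentially, with rate $m>0$. This is the whole symmetric massive phase, in which $\lambda/m^2$ can be arbitrarily large. For large $R$ we construct the model on the hyperbolic plane and show that its lowest non-zero scaling dimension $\Delta_-(R)$ obeys
\begin{equation}\label{main}
|\Delta_-(R)-mR|\le C\sqrt R\,\log R .
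\end{equation}
Moreover, the spectral measures of $\Delta/R$ converge to those of the flat mass operator. Hence every flat mass is of the form (\ref{conj}). Conversely, there are no other limit points in the even sector, and none at all outside the interval $(m,2m)$. We do not exclude additional odd limit points in that interval, and we do not treat scattering amplitudes.

The proof uses the finite size criterion of Simon and Lieb \cite{Li,Si2}. Criteria of this type are stable under small changes of the local geometry, as is familiar from percolation, see \cite{DT}. Two further steps are needed to obtain the exact mass in the continuum. First, the criterion involves a flux through a Dirichlet boundary, which has to be bounded by a smeared two-point function uniformly in the ultraviolet cut-off. We do this with the field equation, at the price of a polynomial factor. Second, curvature changes the Wick-ordered quartic coupling, and Griffiths' inequalities give no monotonicity in this parameter. We use logarithmic convexity instead, which compares exponentially small correlations up to constant factors.

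Section 2 defines the model and collects the known results that we use. Section 3 contains the continuum Simon--Lieb inequality. In section 4 we compare the hyperbolic and the flat model and pass to infinite volume. The statements on the spectrum are proved in section 5. Some finite volume estimates are left to an appendix.

\section{$\phi^4$ fields on hyperbolic discs}
We realize the hyperbolic plane of curvature $-R^{-2}$ as $\hyp_R=\{x=(x_0,x_1):|x|<2R\}$ with the metric
$$
w(x)^2|dx|^2,\qquad w(x)=\big(1-|x|^2/4R^2\big)^{-1}.
$$
The distance is denoted by $d$ and the area element by $dv=w^2dx$. The value $R=\infty$ stands for the Euclidean plane. A \emph{disc} is an open ball of finite radius for $d$. It is also a Euclidean disc. We put $D_\ell=\{|x|<\ell\}$ and note that, for large $R$,
\begin{equation}\label{dist}
|x|\le d(0,x)\le|x|+1\quad\mbox{and}\quad w(x)^2\le2\qquad\mbox{if }|x|\le2\sqrt R .
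\end{equation}
{\it Notation.} $\nabla^2$ is the flat Laplacian, $\Gamma=(1-\nabla^2)^{-1}$, and $\Gamma_\Lambda$ is the same operator with Dirichlet conditions on $\partial\Lambda$. Test functions are bounded and compactly supported, and $\phi(g)=\int\phi g\,dx$. Isometries act on the measure $g\,dx$. The constants $C,c>0$ and $R_0$ depend only on $\lambda$ and $a$ and may change from line to line.

Let $\nu^0_\Lambda$ be the massless Dirichlet free field on a disc $\Lambda$, extended by zero. By conformal invariance it does not depend on $R$. Fix a smooth radial $j\ge0$ with integral one and support in the unit disc, and set $j_\eta=\eta^{-2}j(\cdot/\eta)$ and $\phi_\eta=j_\eta*\phi$. The Wick powers $\wick{\phi^n}=\lim_{\eta\to0}\wick{\phi_\eta^n}$ are formed with the constant
$$
\gamma_\eta=(j_\eta,\Gamma j_\eta)=\frac1{2\pi}\log\frac1\eta+O(1),
$$
which depends neither on $\Lambda$ nor on $R$. For example, $\wick{\phi^3_\eta}=\phi_\eta^3-3\gamma_\eta\phi_\eta$. On $\hyp_R$ the mollifier has geodesic width $w\eta$, so the covariant subtraction constant is $\gamma_\eta-s$, with $s=(2\pi)^{-1}\log w$. The model on $\Lambda$ is therefore the probability measure
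\begin{equation}\label{model}
d\mu_{R,\Lambda}={\rm const}\cdot\exp\Big(-\int_\Lambda\big(\lambda\wick{\phi^4}+(\tfrac a2+6\lambda s)\wick{\phi^2}\big)dv\Big)d\nu^0_\Lambda .
\end{equation}
This family of measures is covariant under isometries. Indeed, if we reorder with respect to $\nu^0_\Lambda$, the quadratic coefficient becomes $\frac{3\lambda}\pi\log(wr_\Lambda)$ plus a constant. Here $r_\Lambda(x)$ is the conformal radius of $\Lambda$ at $x$, and $wr_\Lambda$ is intrinsic.

If $\nu_\Lambda$ is the Gaussian measure with covariance $\Gamma_\Lambda$, then (\ref{model}) is a flat model with variable coefficients,
\begin{equation}\label{flatform}
d\mu=Z^{-1}e^{-V}d\nu_\Lambda,\qquad V=\int_\Lambda\big(\alpha\wick{\phi^4}+\beta\wick{\phi^2}\big)dx,
\end{equation}
where $\alpha=\lambda w^2$ and $\beta=(\frac a2+6\lambda s)w^2-\frac12$. Expectations are written $\ev{\,\cdot\,}_{R,\Lambda}$ or $\ev{\,\cdot\,}_\Lambda$.

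Measures of the form (\ref{flatform}) are the half-Dirichlet states of Guerra, Rosen and Simon, and we use their lattice approximation, see \cite[Section IV]{GRS} and \cite[Chapter VIII]{Si1}. On $\Lambda\cap\varepsilon\mathbb{Z}^2$ take the action
\begin{equation}\label{lattice}
\frac12\sum_{u\sim v}(\phi_u-\phi_v)^2+\varepsilon^2\sum_u\Big(\frac12\phi_u^2+\alpha\wick{\phi_u^4}+\beta\wick{\phi_u^2}\Big)
=\sum_uU_u(\phi_u^2)-\sum_{u\sim v}\phi_u\phi_v ,
\end{equation}
with $\phi=0$ outside $\Lambda$ and with Wick ordering by the lattice version of $\Gamma$. Each $U_u$ is a quadratic polynomial with positive leading coefficient, and it does not depend on $\Lambda$. As $\varepsilon\to0$, the partition functions converge. So do the expectations of products of smeared Wick powers, provided the smearing functions converge in $L^2$. Griffiths' inequalities thus hold for (\ref{flatform}). In particular $\ev{\phi(g_1)\cdots\phi(g_n)}_\Lambda$ is non-negative and increases with $\Lambda$ if all $g_i\ge0$.

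One field in an expectation may be left unsmeared. Let $X$ be $\wick{\phi^n}(g)$ with $n\le3$, or a smeared polynomial in $\phi_\eta$. Integration by parts gives
\begin{equation}\label{ibp}
\ev{\phi(x)X}_\Lambda=\ev{\partial_qX-V'(q)X}_\Lambda,\qquad V'(q)=4\wick{\phi^3}(\alpha q)+2\phi(\beta q),
\end{equation}
where $q=\Gamma_\Lambda(x,\cdot)$ and $\partial_q$ is the derivative in the direction $q$. The map $x\mapsto\Gamma_\Lambda(x,\cdot)$ is continuous into $L^2$ and is the uniform limit of its lattice versions. Hence (\ref{ibp}) is a continuous function of $x$, it vanishes outside $\Lambda$, and its lattice approximations converge uniformly.

For $R=\infty$ the moments have finite limits as $\Lambda\nearrow\mathbb{R}^2$. These are the Schwinger functions of a Poincar\'e covariant theory with positive energy, see \cite[Chapters 11, 12]{GJ} and \cite{Si1}. The two-point function is locally integrable. \emph{We assume throughout that it decays exponentially.} Its K\"all\'en--Lehmann representation then reads
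\begin{equation}\label{KL}
G(|x|)=\frac1{2\pi}\int K_0(M|x|)\,d\rho(M),\qquad m:=\inf{\rm supp}\,\rho>0 .
\end{equation}
It follows that $G$ is decreasing, that $G(r)\le Ce^{-mr}$ for $r\ge1$, and that $r^{-1}\log G(r)\to-m$. For each $\lambda$ the assumption holds for $a$ above a critical value, at which $m$ tends to zero \cite{MR}.

We call continuous coefficients $\alpha,\beta$ \emph{admissible} on $D_\ell$ if $|\alpha-\lambda|\le\lambda/2$ and $|\beta-\frac{a-1}2|\le1$ there. The only a priori bounds that we need grow exponentially with the volume. They are proved in appendix A.

\begin{lemma}\label{crude}
Let $\ell\ge10$, let $\alpha,\beta$ be admissible on $D=D_\ell$, let $|x|\le\ell/2$, and let $g$ be supported in $\overline D$ with $|g|\le2$. Then
$$
{\rm(a)}\quad|\log Z|\le C\ell^2,\qquad\qquad{\rm(b)}\quad|\ev{\phi(x)\phi(g)}_D|\le e^{C\ell^2}.
$$
If in addition $g$ vanishes on $D_{\ell-2}$, then for $0<\eta<1$
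$$
{\rm(c)}\quad\big|\big\langle\phi(x)\big(\wick{\phi^3}(g)-\wick{\phi_\eta^3}(g)\big)\big\rangle_D\big|\le e^{C\ell^2}\eta^{1/4}.
$$
\end{lemma}

\section{A Simon--Lieb inequality in the continuum}
We first recall how the inequalities that we need follow from the random walk representation of Brydges, Fr\"ohlich and Spencer \cite{BFSp}, see also \cite{BFSo}. Consider the lattice model (\ref{lattice}). For $t=(t_u)$ with $t_u\ge0$, let $\ev{\,\cdot\,}_{\Lambda,t}$ be the model with $U_u(\phi_u^2+2t_u)$ in place of $U_u(\phi_u^2)$. Let $z_\Lambda(t)$ be the ratio of its partition function to that for $t=0$. Then
\begin{equation}\label{rw}
\ev{\phi_{x_1}\cdots\phi_{x_{2n}}}_\Lambda=\sum_\pi\sum_{\omega_1,\dots,\omega_n}\int z_\Lambda(t^1+\dots+t^n)\prod_{k=1}^ndp_{\omega_k}(t^k).
\end{equation}
Here $\pi$ runs over the pairings, and $\omega_k$ over the nearest neighbour walks in $\Lambda$ from $x_i$ to $x_j$, where $i<j$ is the $k$-th pair. The positive measure $p_\omega$ is carried by those $t$ which vanish off $\omega$. It does not depend on $\Lambda$, and $p_\omega=p_{\omega'}*p_{\omega''}$ if $\omega$ consists of $\omega'$, one further step, and $\omega''$.

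Write $\phi_A=\prod_{x\in A}\phi_x$. Since $t$ only adds a positive mass term and a constant, Griffiths' second inequality has two consequences.

(i) Fix some of the walks, with total local time $t$, and sum over the pairings and walks of the remaining points $B$. The result is $z_\Lambda(t)\ev{\phi_B}_{\Lambda,t}\le z_\Lambda(t)\ev{\phi_B}_\Lambda$.

(ii) If $t$ is supported in $D\subset\Lambda$, then $z_\Lambda(t)\le z_D(t)$. Indeed, up to a term independent of $\Lambda$, $\log z_\Lambda(t)$ equals $-4\varepsilon^2\int_0^1\sum_u\alpha(u)t_u\ev{\phi_u^2}_{\Lambda,\tau t}\,d\tau$.

By (i), each pairing contributes at most the product of its two-point functions. The pairings which do not connect $A$ with $B$ contribute at most $\ev{\phi_A}\ev{\phi_B}$ in total. Thus
\begin{equation}\label{cluster}
0\le\ev{\phi_A\phi_B}-\ev{\phi_A}\ev{\phi_B}\le{\sum_\pi}'\prod_{\{x,y\}\in\pi}\ev{\phi_x\phi_y},
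\end{equation}
where the sum is over pairings with at least one pair joining $A$ to $B$. If $A$ is a single point, this is Newman's Gaussian bound \cite{Ne}.

Next let $x_1,\dots,x_{2n-1}\in D\subset\Lambda$. By (ii), the terms of (\ref{rw}) in which all walks stay in $D$ are bounded by the expectation in $D$. In any other term we cut one walk at the first bond $(u,v)$ by which it leaves $D$, and apply (i) and (ii). This gives the Simon--Lieb inequality in the form
\begin{equation}\label{SL}
\Big\langle\prod_k\phi_{x_k}\Big\rangle_\Lambda\le\Big\langle\prod_k\phi_{x_k}\Big\rangle_D+\sum_{i<j}\ \sum_{\substack{u\in D,\,v\notin D\\ u\sim v}}\ev{\phi_{x_i}\phi_u}_D\ev{\phi_v\phi_{x_j}}_\Lambda\Big\langle\prod_{k\ne i,j}\phi_{x_k}\Big\rangle_\Lambda .
\end{equation}
It remains true if $D\not\subset\Lambda$, because we may apply it to $D\cap\Lambda$ and then use monotonicity in the domain.

To take the continuum limit of (\ref{SL}) we have to control the flux
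$$
F_\varepsilon(x)=\sum_{u\in D,\,v\notin D,\,u\sim v}\ev{\phi_x\phi_u}_D ,
$$
a sum whose number of terms diverges as $\varepsilon\to0$.

\begin{proposition}\label{flux}
Let $\ell\ge10$, let $\alpha,\beta$ be admissible on $D=D_\ell$, and put $A_\ell=D_\ell\setminus D_{\ell-3}$. Then $F_\varepsilon$ converges uniformly on $|x|\le\ell/2$ to a continuous function $F$, and
\begin{equation}\label{fluxbound}
0\le F(x)\le C\ell^2\,\ev{\phi(x)\phi(1_{A_\ell})}_D+e^{-\ell^2}.
\end{equation}
For these $x$, every disc $\Lambda$ and every $g\ge0$ we have
\begin{equation}\label{SLc}
\ev{\phi(x)\phi(g)}_\Lambda\le\ev{\phi(x)\phi(g)}_D+F(x)\sup_{|y|=\ell}\ev{\phi(y)\phi(g)}_\Lambda .
\end{equation}
\end{proposition}
{\it Proof.} Choose a smooth $\chi$ with $0\le\chi\le1$ which vanishes on $D_{\ell-2}$, equals one outside $D_{\ell-1}$, and has derivatives bounded uniformly in $\ell$. For $u\in D$, $u\neq x$, the lattice field equation is
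$$
\Big\langle\phi_x\Big(\sum_{v\sim u}(\phi_u-\phi_v)+\varepsilon^2\big((1+2\beta)\phi_u+4\alpha\wick{\phi_u^3}\big)\Big)\Big\rangle_D=0 .
$$
We multiply by $\chi(u)$ and sum over $u$. Since $\phi=0$ and $\chi=1$ outside $D$,
$$
\sum_{u\in D}\chi(u)\sum_{v\sim u}(\phi_u-\phi_v)=-\varepsilon^2\sum_{u\in D}\phi_u\nabla^2_\varepsilon\chi(u)+\sum_{u\in D,\,v\notin D,\,u\sim v}\phi_u ,
$$
where $\nabla_\varepsilon^2$ is the lattice Laplacian. Hence $F_\varepsilon$ converges uniformly to
$$
F(x)=\big\langle\phi(x)\,\phi\big(\nabla^2\chi-(1+2\beta)\chi\big)\big\rangle_D-4\big\langle\phi(x)\,\wick{\phi^3}(\alpha\chi1_D)\big\rangle_D .
$$
The first term is at most $C\ev{\phi(x)\phi(1_{A_\ell})}_D$. In the second we replace $\wick{\phi^3}$ by $\phi_\eta^3-3\gamma_\eta\phi_\eta$, using Lemma \ref{crude}(c). As $j_\eta\ge0$, Griffiths' first inequality gives $\ev{\phi(x)\phi_\eta(y)^3}_D\ge0$, so the cubic term can be dropped. Moreover $j_\eta*(\alpha\chi1_D)\le2\lambda1_{A_\ell}$ on $D$. We obtain
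$$
F(x)\le C(1+\gamma_\eta)\ev{\phi(x)\phi(1_{A_\ell})}_D+e^{C'\ell^2}\eta^{1/4}.
$$
Now take $\eta=e^{-4(C'+1)\ell^2}$. The Wick constant diverges only logarithmically, so $\gamma_\eta\le C\ell^2$, and (\ref{fluxbound}) follows. Finally, (\ref{SLc}) is the limit of (\ref{SL}) for $n=1$. $\qquad\Box$

A \emph{bump at $y$} is a function $g$ with $0\le g\le w^2$ which is supported within distance one of $y$. This notion is invariant under isometries. Every non-negative test function is dominated by a finite sum of bumps. The finite size criterion takes the following form.

\begin{lemma}\label{iterate}
Let $R_0\le R\le\infty$, $10\le\ell\le\sqrt R$ and $\ell'=d(0,\partial D_\ell)$. Suppose that $\sigma\ge0$ and $\kappa:=F(0)e^{\sigma\ell'}<1$. Then, for every disc $\Lambda$ and every bump $g$ at $y$,
$$
\ev{\phi(x)\phi(g)}_{R,\Lambda}\le\frac b{1-\kappa}\,e^{-\sigma d(x,y)},\qquad b:=\sup e^{\sigma d(0,y')}\ev{\phi(0)\phi(g')}_{R,D_\ell}<\infty,
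$$
where the supremum is over all points $y'$ and all bumps $g'$ at $y'$.
\end{lemma}
{\it Proof.} For large $R_0$ the coefficients are admissible on $D_\ell$. Only points with $d(0,y')\le\ell'+1$ contribute to $b$, so $b$ is finite by Lemma \ref{crude}(b). The number $Q=\sup_xe^{\sigma d(x,y)}\ev{\phi(x)\phi(g)}_{R,\Lambda}$ is finite because $\Lambda$ is bounded. Given $x$, move it to the origin by an isometry and apply (\ref{SLc}). This yields $Q\le b+\kappa Q$. $\qquad\Box$

As in \cite{Si2}, the criterion gives a lower bound in flat space. Let $R=\infty$ and suppose that $F(0)e^{m\ell}<1$ for some $\ell$. Then Lemma \ref{iterate} applies with some $\sigma>m$, which contradicts (\ref{KL}). Therefore $e^{-m\ell}\le F(0)\le C\ell^3G(\ell-3)+e^{-\ell^2}$ for all $\ell\ge10$, and
\begin{equation}\label{flatlower}
G(r)\ge c\,r^{-3}e^{-mr}\qquad(r\ge1).
\end{equation}

\section{Comparison with the plane and the infinite volume limit}
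At distance $\ell$ the correlations are of size $e^{-m\ell}$, while the curvature changes the couplings by $\ell^2/R^2$. An additive perturbation estimate is thus of no use beyond $\ell\sim\log R$. The next lemma gives a multiplicative one.

\begin{lemma}\label{compare}
Let $R_0\le R<\infty$, $10\le\ell\le\sqrt R$, $|x|\le\ell/2$ and $0\le g\le2$ on $D_\ell$. Put $u_R=\ev{\phi(x)\phi(g)}_{R,D_\ell}$, and let $u_\infty$ be the same expectation in the flat model. Then
$$
u_R\le C\big(u_\infty+e^{-\ell^2}\big),\qquad u_\infty\le C\big(u_R+e^{-\ell^2}\big).
$$
\end{lemma}
{\it Proof.} Let $V_0$ and $V_1$ be the flat and the hyperbolic interaction in (\ref{flatform}), and put $V_\tau=V_0+\tau(V_1-V_0)$. On $D_\ell$ the coefficients of $V_1-V_0$ are $O(\ell^2/R^2)$. Hence there is a constant $C_0$ such that, with $\theta=C_0\ell^2/R^2$, the interaction $V_\tau$ is admissible for $|\tau|\le1/\theta$. We have $\theta\ell^2\le C_0$, and $\theta\le\frac12$ if $R_0$ is large. Set
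$$
Z(\tau)=\int e^{-V_\tau}d\nu_{D_\ell},\qquad N(\tau)=Z(\tau)\,\ev{\phi(x)\phi(g)}_{V_\tau}.
$$
Both functions are logarithmically convex. For $Z$ this is H\"older's inequality. For $N$ we go to the lattice, where $V_\tau$ depends only on the moduli $|\phi_u|$. At fixed moduli the signs form an Ising ferromagnet, so the sum over the signs is non-negative by Griffiths' first inequality. Thus $N(\tau)$ is the integral of $e^{-\tau(V_1-V_0)}$ against a positive measure on the moduli. H\"older's inequality applies again, and it survives the limit $\varepsilon\to0$. In particular,
$$
N(1)\le N(0)^{1-\theta}N(1/\theta)^\theta,\qquad N(0)\le N(1)^{1-\theta}N(1-1/\theta)^\theta,
$$
and likewise for $Z$.

By Lemma \ref{crude} and $\theta\ell^2\le C_0$, the numbers $N(\tau)^\theta$ and $Z(\tau)^{\pm\theta}$ are bounded by a constant for $|\tau|\le1/\theta$. It follows that $c\le Z(1)/Z(0)\le C$, and then that
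$$
u_R\le Cu_\infty^{1-\theta},\qquad u_\infty\le Cu_R^{1-\theta}.
$$
It remains to note that $u^{1-\theta}\le e^{C_0}\max(u,e^{-\ell^2})$ for all $u\ge0$. $\qquad\Box$

Since $u_\infty\le(G*g)(x)$, Lemma \ref{compare} and (\ref{fluxbound}) give
\begin{equation}\label{fluxfinal}
F(x)\le C\ell^3e^{-m(\ell-|x|)}\qquad\big(R_0\le R\le\infty,\ \ 10\le\ell\le\sqrt R,\ \ |x|\le\ell/2\big).
\end{equation}
The hyperbolic flux is thus governed by the exact flat mass. This leads to

\begin{theorem}\label{volume}
For $R\ge R_0$ the limits
$$
\ev{\phi(g_1)\cdots\phi(g_n)}_R=\lim_{\Lambda\nearrow\hyp_R}\ev{\phi(g_1)\cdots\phi(g_n)}_{R,\Lambda}
$$
are finite and invariant under all isometries of $\hyp_R$. As $R\to\infty$ they converge to the flat Schwinger functions. If $g,g'$ are bumps at $y,y'$, then
\begin{equation}\label{upper}
\ev{\phi(g)\phi(g')}_R\le Ce^{-\sigma_Rd(y,y')},\qquad\sigma_R=m-\frac{2\log R}{\sqrt R}.
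\end{equation}
If moreover $\int g\,dx=\int g'dx=1$ and $d(y,y')=\frac12\sqrt R$, then
\begin{equation}\label{lower}
\ev{\phi(g)\phi(g')}_R\ge cR^{-3/2}e^{-m\,d(y,y')}.
\end{equation}
\end{theorem}
{\it Proof.} {\it Step 1.} Take $\ell=\sqrt R$ and $\sigma=\sigma_R=m-4\ell^{-1}\log\ell$ in Lemma \ref{iterate}. By (\ref{dist}) and (\ref{fluxfinal}), $\kappa\le C/\ell\le\frac12$ for large $R$. For a bump $g'$ at $y'$ with $d(0,y')\le\ell'+1$, Lemma \ref{compare} gives
$$
\ev{\phi(0)\phi(g')}_{R,D_\ell}\le C\big((G*g')(0)+e^{-\ell^2}\big)\le Ce^{-m\,d(0,y')}.
$$
Hence $b\le C$, and for every bump $g$ at $y$
\begin{equation}\label{pointwise}
\ev{\phi(x)\phi(g)}_{R,\Lambda}\le Ce^{-\sigma_Rd(x,y)},
\end{equation}
uniformly in $\Lambda$ and $R$. By the Gaussian bound all moments are bounded uniformly in $\Lambda$. For non-negative test functions they increase with $\Lambda$. So the limits exist and do not depend on the exhausting sequence of discs. This implies invariance. Integrating (\ref{pointwise}) we get (\ref{upper}).

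{\it Step 2.} For (\ref{lower}) we keep $\ell=\sqrt R$. Take a point $x$ in the support of $g'$ and move it to the origin. Then $g$ is supported at Euclidean distance $\ell/2+O(1)$ from the origin. In the flat inequality (\ref{SLc}) let $\Lambda\nearrow\mathbb{R}^2$. The resulting inequality for $G*g$ holds almost everywhere, and hence at the origin by continuity. With (\ref{flatlower}) and (\ref{fluxfinal}) it yields
$$
\ev{\phi(0)\phi(g)}_{\infty,D_\ell}\ge(G*g)(0)-C\ell^3e^{-m\ell}\sup_{\partial D_\ell}G*g\ge c\,\ell^{-3}e^{-m\ell/2}
$$
for large $R$. By Lemma \ref{compare} the same bound, with a smaller $c$, holds for $\ev{\phi(0)\phi(g)}_{R,D_\ell}$. By monotonicity it holds in all larger discs. Integration over $x$ against $g'$ gives (\ref{lower}).

{\it Step 3.} Fix $g_1,\dots,g_n\ge0$. Now let $\ell$ be a large number independent of $R$, and let $\max(R_0,\ell^2)\le R\le\infty$. We pass to the continuum in (\ref{SL}) and use (\ref{fluxfinal}), (\ref{pointwise}) and the Gaussian bound. For $R=\infty$, (\ref{KL}) replaces (\ref{pointwise}). We find
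$$
0\le\Big\langle\prod_k\phi(g_k)\Big\rangle_R-\Big\langle\prod_k\phi(g_k)\Big\rangle_{R,D_\ell}\le C(g_1,\dots,g_n)\,\ell^3e^{-m\ell}.
$$
On the fixed disc $D_\ell$ the coefficients $\alpha,\beta$ converge uniformly to their flat values as $R\to\infty$, so the finite volume moments converge. Letting first $R\to\infty$ and then $\ell\to\infty$ proves convergence of the Schwinger functions. General test functions follow by linearity. $\qquad\Box$

\medskip\noindent
{\it Remark 1.} A curvature coupling replaces $a$ by $a+\xi R^{-2}$ on $\hyp_R$. This changes $\beta$ by $O(R^{-2})$, which is within the error allowed in Lemma \ref{compare}. All our results therefore hold for every fixed $\xi$, with constants depending on $\xi$.

\section{Reflection positivity and the boundary spectrum}
Let $\vartheta(x_0,x_1)=(-x_0,x_1)$, which is an isometry for every $R$. Let $\mathcal P$ be the algebra of complex polynomials in the fields $\phi(g)$, with $g$ smooth and supported in $\{x_0>0\}$. The lattice measures on $D_\ell$ are reflection positive for $\vartheta$. Hence so are the Schwinger functions of Theorem \ref{volume}. The form $\ev{\overline{\vartheta A}\,B}_R$ thus defines a Hilbert space $\mathcal H_R$, in which $A\in\mathcal P$ is represented by a vector $[A]_R$. The symmetry $\phi\to-\phi$ splits it as
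$$
\mathcal H_R=\mathbb{C}\Omega\oplus\mathcal H_R^-\oplus\mathcal H_R^+,\qquad\Omega=[1]_R,
$$
where $\mathcal H_R^-$ is the odd part and $\mathcal H_R^+$ is the even part orthogonal to $\Omega$.

The orientation preserving isometries which map $\{x_0>0\}$ into itself form a semigroup. By the usual iterated Schwarz inequality it acts on $\mathcal H_R$ by contractions. The action is strongly continuous, and the adjoint of $T$ is $\vartheta T^{-1}\vartheta$. In particular, the translations $T_t$ by a length $t\ge0$ along the $x_0$-axis act as $e^{-tH}$ with $H\ge0$. On the boundary $T_t$ is the dilatation by $e^{t/R}$. So $RH$ is the dilatation generator of the boundary theory, that is, the Hamiltonian of global AdS$_2$.

By the L\"uscher--Mack theorem \cite{LM}, \cite[Section 9.5]{HN}, such a contraction representation continues analytically to a unitary representation of the universal cover of $SL(2,\mathbb{R})$, with the same complexified generators. For this construction on hyperbolic space see also \cite{JR}. As $H\ge0$, the representation is a direct integral of lowest weight representations with weights $\Delta\ge0$. On each of them $RH$ has lowest eigenvalue $\Delta$ and the Casimir operator equals $\Delta(\Delta-1)$. We write $\boldsymbol\Delta$ for the operator of multiplication by the weight. As in \cite{PPTRV}, its spectral values are the \emph{boundary scaling dimensions}. Let $\Sigma_R^\pm$ be the spectrum of $\boldsymbol\Delta$ on $\mathcal H^\pm_R$, and put
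$$
\Delta_\pm(R)=\inf\Sigma^\pm_R=R\,\inf{\rm spec}\,\big(H|_{\mathcal H_R^\pm}\big).
$$

\begin{theorem}\label{gap}
Let $\lambda>0$ and $a\in\mathbb{R}$ be such that the flat model has mass $m>0$. Then for all $R\ge R_0$
$$
|\Delta_-(R)-mR|\le C\sqrt R\,\log R,\qquad\Delta_+(R)\ge2\Delta_-(R).
$$
\end{theorem}
{\it Proof.} A vector $\psi$ has spectral support in $[E,\infty)$ if and only if $\norm{e^{-tH}\psi}=O(e^{-Et})$ as $t\to\infty$. Let $E$ be the bottom of the spectrum of $H$ on the closed span of the vectors $[\phi(g)]_R$. For a monomial $A\in\mathcal P$ with non-negative test functions,
$$
\big\|e^{-tH}\big([A]_R-\ev A_R\,\Omega\big)\big\|^2=\ev{\vartheta T_tA\cdot T_tA}_R-\ev A_R^2 .
$$
We estimate this by (\ref{cluster}). Pairs within one of the two factors do not depend on $t$, and each pair joining the factors is $O(e^{-2Et})$. Every pairing in the sum has at least one joining pair, and at least two if $A$ is even. Such monomials span $\mathcal P$. Hence $\Delta_-=RE$ and $\Delta_+\ge2RE$. In flat space the latter is the absence of even bound states found by Feldman and Spencer \cite{Fe,Sp}.

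For fixed $y,y'$ we have $d(\vartheta T_ty,T_ty')=2t+O(1)$. So (\ref{upper}) gives $\norm{e^{-tH}[\phi(g)]_R}=O(e^{-\sigma_Rt})$ for every $g$, and therefore $E\ge\sigma_R$.

For the converse let $g$ be a smooth radial bump at the origin with integral one, and set $\psi_t=[\phi(T_tg)]_R$ for $t\ge2$. Then $\psi_t=e^{-(t-2)H}\psi_2$, and $\norm{\psi_2}\le C$ by (\ref{upper}). With $t=\frac14\sqrt R$, inequality (\ref{lower}) gives
$$
cR^{-3/2}e^{-2mt}\le\norm{\psi_t}^2\le Ce^{-2E(t-2)}.
$$
Thus $E\le m+CR^{-1/2}\log R$. $\qquad\Box$

We turn to the rest of the spectrum. On $\mathcal H_\infty$ let $P$ be the momentum and $\mathbf M=(H^2-P^2)^{1/2}$ the mass operator. Denote its spectrum on $\mathcal H_\infty^\pm$ by $\Sigma_\infty^\pm$. Then
\begin{equation}\label{flatspec}
\inf\Sigma^-_\infty=m,\qquad\Sigma_\infty^+=[2m,\infty).
\end{equation}
Indeed, the first part of the last proof applies for $R=\infty$, with $E=m$ by (\ref{KL}). By Lorentz invariance, energy and mass have the same infimum in each sector. This gives the first identity and $\Sigma^+_\infty\subset[2m,\infty)$.

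The opposite inclusion is the familiar additivity of the spectrum. Let $g\ge0$ be non-zero, and let $g^y$ be its translate by $y$ in the $x_1$-direction. By (\ref{cluster}), as $y\to\infty$ the energy-momentum distribution of $[\phi(g)\phi(g^y)]_\infty$ converges weakly to the convolution square of that of $[\phi(g)]_\infty$. The distribution of $[\phi(g)]_\infty$ has the hyperbola of mass $m$ in its support, because the Fourier--Laplace transform of $g$ is analytic and not identically zero there. Sums of two points of this hyperbola have all masses in $[2m,\infty)$.

\begin{theorem}\label{spectrum}
Under the assumption of Theorem \ref{gap} the following statements hold as $R\to\infty$.
\begin{itemize}
\item[\rm(a)] For every $A\in\mathcal P$, the spectral measure of $\boldsymbol\Delta/R$ in the vector $[A]_R$ converges weakly to that of $\mathbf M$ in $[A]_\infty$.
\item[\rm(b)] For every $M\in\Sigma_\infty^\pm$ there are $\Delta(R)\in\Sigma_R^\pm$ with $\Delta(R)/R\to M$.
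\item[\rm(c)] The limit points of the sets $R^{-1}\Sigma_R^+$ are exactly the even flat masses $[2m,\infty)$. In particular $\Delta_+(R)/R\to2m$. Every limit point of $R^{-1}{\rm spec}\,\boldsymbol\Delta$ outside $(m,2m)$ belongs to ${\rm spec}\,\mathbf M$.
\end{itemize}
\end{theorem}
{\it Proof.} The Killing fields of $\hyp_R$ are spanned by $J=x_0\partial_1-x_1\partial_0$ and
$$
X_k=\partial_k+\frac1{4R^2}\big(|x|^2\partial_k-2x_k\,x\cdot\partial\big),\qquad k=0,1 .
$$
They act on test functions, and hence as derivations on $\mathcal P$. The generators of the contraction semigroup span the Lie algebra and act on the vectors $[B]_R$ by these derivations. So these vectors are smooth for the unitary representation. With the Casimir element $\mathcal C_R=X_0^2+X_1^2-R^{-2}J^2$ we get
$$
[\mathcal C_RB]_R=W_R[B]_R,\qquad W_R=R^{-2}\boldsymbol\Delta(\boldsymbol\Delta-1)\ge-\frac1{4R^2},\qquad W_\infty=\mathbf M^2 .
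$$
Also $\mathcal C_RB=\mathcal C_\infty B+R^{-2}B_1+R^{-4}B_2$, with $B_1,B_2\in\mathcal P$ independent of $R$.

Fix $z\ge1$. The space $(\mathbf M^2+z)[\mathcal P]_\infty$ is dense. To see this, note that it contains the image of $[\mathcal P]_\infty$ under $(\mathbf M^2+z)e^{-H}$, which is a bounded, self-adjoint and injective operator. Given $A$ and $\delta>0$, we can therefore choose $B\in\mathcal P$ such that
$$
\big\|[(\mathcal C_R+z)B-A]_R\big\|<\delta
$$
for $R=\infty$. By Theorem \ref{volume} the same holds for all large $R$. For these $R$, and for $R=\infty$, it follows that $\norm{(W_R+z)^{-1}[A]_R-[B]_R}\le2\delta$. The scalar products of $[A]_R$ and $[B]_R$ converge, and $\delta$ is arbitrary. Hence
$$
\big([A]_R,(W_R+z)^{-1}[A]_R\big)\to\big([A]_\infty,(\mathbf M^2+z)^{-1}[A]_\infty\big)\qquad(z\ge1).
$$
The total masses converge as well, so the spectral measures of $W_R$ converge weakly to that of $\mathbf M^2$. Since $\boldsymbol\Delta/R$ and $\max(W_R,0)^{1/2}$ differ by at most $1/R$, this proves (a).

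Let $M\in\Sigma_\infty^\pm$, and let $I\subset(0,\infty)$ be an open interval containing $M$. There is an $A$ of the corresponding parity whose flat spectral measure charges $I$. By (a), $R^{-1}\Sigma_R^\pm$ meets $I$ for all large $R$. This is (b). Finally, (c) follows from (b), Theorem \ref{gap} and (\ref{flatspec}). $\qquad\Box$

\medskip\noindent
{\it Remark 2.} For $A=\phi(g)$, part (a) says that the decomposition of the bulk two-point function into boundary conformal families tends to the K\"all\'en--Lehmann representation (\ref{KL}).

\medskip
We have thus established (\ref{conj}) for the mass gap and for the entire even spectrum, at every coupling in the symmetric massive phase. To rule out additional odd limit points above $m$, one would need control of the upper gap which is uniform in $R$. The inequalities used here do not provide it. Nor do they apply to the truncated correlations of the broken phase. Finally, the free field has $\Delta=mR+\frac12+O(R^{-1})$, so we do not expect the error term in (\ref{main}) to be optimal.

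\begin{appendix}
\section{Finite volume estimates}
Here we prove Lemma \ref{crude}. Norms of random variables refer to $\nu_D$, and $\wick{\,\cdot\,}_D$ denotes Wick ordering with respect to $\Gamma_D$. Put
$$
h(x)=\lim_{y\to x}(\Gamma_D-\Gamma)(x,y).
$$
By the maximum principle $0\le-h(x)\le(2\pi)^{-1}K_0({\rm dist}(x,\partial D))$. So for each $p<\infty$ the $L^p$ norms of $h1_D$ over unit squares are bounded uniformly in $\ell$. Reordering gives
$$
V=\int_D\Big(\alpha\wick{\phi^4}_D+(\beta+6\alpha h)\wick{\phi^2}_D+3\alpha h^2+\beta h\Big)dx .
$$
Jensen's inequality yields $Z\ge e^{-C\ell^2}$.

For the upper bound let $\Gamma_N$ be the covariance with Neumann conditions on the boundaries of all unit lattice squares. Then $\Gamma_D\le\Gamma\le\Gamma_N$ as operators. By the conditioning inequality \cite{GRS}, \cite[Section 10.3]{GJ}, the integral of $e^{-2V}$ can only increase if $\Gamma_D$ is replaced by $\Gamma_N$, both in the measure and in the Wick ordering. The new integral factorizes over $O(\ell^2)$ squares. Nelson's estimate \cite[Theorem 8.6.2]{GJ} bounds each factor in terms of the supremum of the leading coefficient and of $L^p$ norms of the coefficients and their ratios to the leading one. All of these are uniformly bounded. Hence
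\begin{equation}\label{stab}
e^{-C\ell^2}\le Z\le\norm{e^{-V}}_2\le e^{C\ell^2},
\end{equation}
which contains (a).

Next we integrate by parts locally. Let $q(y)=\zeta(y-x)\Gamma(x,y)$, where $\zeta$ is a fixed smooth function supported in the unit disc and equal to one near the origin. Then $(1-\nabla^2)q=\delta_x-k$, where $k$ is the translate of a fixed smooth function supported in the unit disc. Therefore
$$
\ev{\phi(x)X}_D=\ev{\partial_qX}_D+\big\langle\big(\phi(k)-V'(q)\big)X\big\rangle_D .
$$
We have $\wick{\phi^3}=\wick{\phi^3}_D+3h\phi$, the function $h$ is bounded on the support of $q$, and $0\le\Gamma_D\le\Gamma$ pointwise. With hypercontractivity this gives $\norm{\phi(k)-V'(q)}_4\le C$. For $X$ of degree at most three we conclude from (\ref{stab}), H\"older's inequality and hypercontractivity that
\begin{equation}\label{local}
|\ev{\phi(x)X}_D|\le|\ev{\partial_qX}_D|+e^{C\ell^2}\norm X_2 .
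\end{equation}
For $X=\phi(g)$ we have $|\partial_qX|\le C$ and $\norm X_2\le C\ell$, which proves (b).

For (c) take $X=\wick{\phi^3}(g)-\wick{\phi^3_\eta}(g)$. It depends only on the field outside $D_{\ell-3}$, so $\partial_qX=0$. By (\ref{local}) it suffices to show that $\norm X_2\le C\ell\eta^{1/4}$. Let $h_\eta(y)$ be the variance of $\phi_\eta(y)$ under $\nu_D$ minus $\gamma_\eta$. Then
$$
X=\big(\wick{\phi^3}_D-\wick{\phi_\eta^3}_D\big)(g)+3(\phi-\phi_\eta)(hg)+3\phi_\eta\big((h-h_\eta)g\big).
$$
The free field with covariance $\Gamma$ is the sum of $\phi$ and an independent Gaussian field. So the first term is a conditional expectation of the same expression for the free field, and its squared norm is at most
$$
C\int|\hat g(k_1+k_2+k_3)|^2\,\Big|1-\prod_i\hat\jmath(\eta k_i)\Big|^2\prod_i\frac{dk_i}{1+k_i^2}\le C\eta^{1/2}\norm g_{L^2}^2 .
$$
Here $\hat\jmath(0)=1$, and we used $|1-\prod_i\hat\jmath(\eta k_i)|^2\le C\sum_i|\eta k_i|^{1/2}$ and Young's inequality with three exponents $3/2$.

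Since $\Gamma_D\le\Gamma$, the second term has norm at most $C\eta\norm{hg}_{L^2}$, and the third at most $C\norm{h-h_\eta}_{L^2(D)}$. The kernel $\Gamma-\Gamma_D$ is annihilated by $1-\nabla^2$ in each variable inside $D$. By the mean value property, $h_\eta=(1+O(\eta^2))h$ at distance more than $\eta$ from $\partial D$. The remaining strip has area $O(\ell\eta)$, and there $|h_\eta|\le\gamma_\eta$. Together with the bound on $h$ this gives $\norm{h-h_\eta}_{L^2(D)}\le C\ell\eta^{1/4}$, and (c) follows. $\qquad\Box$
\end{appendix}

\end{document}
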